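\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\Sat}{\mathcal{S}}

\title{A short proof of the Whittaker--Shintani formula\\ for Fourier--Jacobi models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Boisseau's formula for the Whittaker--Shintani functions of Fourier--Jacobi models, for $p$-adic unitary and general linear groups in any even corank. The functional equations come from averaging the spherical vector of the Weil representation over a root subgroup, and the normalization comes from a count of cosets. The unramified Ichino--Ikeda identity then follows by taking a constant term.
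\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Fourier--Jacobi models}

Let $F$ be a $p$-adic field with $p$ odd and residue field of order $q_F$. Let $E$ be its unramified quadratic extension (the \emph{inert} case) or $F\times F$ (the \emph{split} case). Consider unramified skew-Hermitian spaces $W\subset V$ over $E$, of dimensions $m$ and $n=m+2r$ with $r\geq 0$, such that $W^\perp$ is split. The inert case is called \emph{even} or \emph{odd} according to the parity of $n$. Gan, Gross and Prasad \cite{GGP} attach to these spaces a subgroup $H$ of $G=\UU(V)\times\UU(W)$ and a Heisenberg--Weil representation $\nu=\nu_{\mu,\psi}$ of $H$. It depends on an additive character $\psi$ of $F$ and on a unitary character $\mu$ of $E^\times$ extending the quadratic character $\eta_{E/F}$. We take both to be unramified. A Fourier--Jacobi functional on a representation $\sigma$ of $G$ is an element of $\Hom_H(\sigma\otimes\overline{\nu},\cc)$.

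The values of these functionals on translates of spherical vectors enter the proof of the global Gan--Gross--Prasad conjecture for Fourier--Jacobi periods \cite{BLX}. They were determined by Boisseau \cite{Bo}. The purpose of this article is to obtain them by a shorter and more elementary argument.

\subsection{The formula for Whittaker--Shintani functions}
\label{subsec:formula}

Let $K=K_V\times K_W$ be the standard hyperspecial subgroup of $G$, let $\mathcal{H}=\mathcal{H}(G,K)$ be its Hecke algebra, and let $\phi^\circ\in\overline{\nu}$ be the spherical vector. By a \emph{Whittaker--Shintani function} we mean an eigenvector of $\mathcal{H}$ in $(\Ind_H^G\nu)^K$. The first statement is proved in \S\ref{subsec:free}.

\begin{theorem}
\label{thm:mult1}
For every character of $\mathcal{H}$, the corresponding eigenspace in $(\Ind_H^G\nu)^K$ has dimension one.
\end{theorem}

To state the formula we need coordinates, which are described fully in \S\ref{subsec:notations}. Set $(k,n_-,m_-)=(E,\lfloor n/2\rfloor,\lfloor m/2\rfloor)$ in the inert case and $(k,n_-,m_-)=(F,n,m)$ in the split case. Let $q$ be the order of the residue field of $k$, and $\varpi$ a uniformizer of $F$. Put $J=\{r+1,\dots,r+m_-\}$. The diagonal torus $T=T_V\times T_W$ has cocharacter lattice $\Lambda=\zz^{n_-}\times\zz^J$ and Weyl group $W_G$. Let $B^+=B_V^-\times B_W$ be lower triangular in the first factor and upper triangular in the second, and let $\Lambda^-\subset\Lambda$ be its antidominant cone. Write
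\[
A=\cc[\Lambda]=\cc[x_i^{\pm1},y_j^{\pm1}],\qquad e^{(a,b)}=\prod_i x_i^{a_i}\prod_j y_j^{b_j},\qquad \ty_j=\mu_0^{-1}y_j .
\]
Here and below $1\leq i\leq n_-$ and $j\in J$. The constant $\mu_0$ is $\mu(\varpi)=-1$ in the inert case and $\mu(\varpi,1)$ in the split case. An unramified character $\chi\boxtimes\eta$ of $T$ is the same thing as a point $(\chi,\eta)$ at which elements of $A$ can be evaluated. Define
\begin{equation}
\label{eq:b}
\bb=\bb'\prod_{i<j}\Big(1-\frac{q^{-1/2}}{x_i\ty_j}\Big)\prod_{i>j}\big(1-q^{-1/2}x_i\ty_j\big),
\qquad
\dd=\prod_{\alpha}\frac{1}{1-e^{\alpha^\vee}},
\end{equation}
where $\alpha$ runs over the non-divisible roots of $B^+$, and
\[
\bb'=\begin{cases}
1&\text{split case,}\\
\prod_{i,j}(1-q^{-1/2}x_i^{-1}\ty_j)&\text{even case,}\\
\prod_{i,j}(1-q^{-1/2}x_i^{-1}\ty_j)\prod_i(1+q^{-1/2}x_i^{-1})\prod_j(1-q^{-1/2}\ty_j)&\text{odd case.}
\end{cases}
\]
Set $\Delta_{\UU(W)}=\prod_{i=1}^m(1-\eta_{E/F}(\varpi)^iq_F^{-i})^{-1}$, and define $\Delta_{\UU(V)}$ in the same way. Set $\Delta_{T_W}=(1-q^{-1})^{-m_-}$, multiplied by $(1+q_F^{-1})^{-1}$ in the odd case. The following is the main theorem of \cite{Bo}. It is proved in \S\ref{subsec:end}.

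\begin{theorem}
\label{thm:formula}
Let $\sigma$ be the unramified irreducible subquotient of $I_{B^+}^G(\chi\boxtimes\eta)$, let $\varphi^\circ\in\sigma^K$ be non-zero, and let $\mathcal{L}\in\Hom_H(\sigma\otimes\overline{\nu},\cc)$. Define $\Phi\in(\Ind_H^G\nu)^K$ by $\langle\Phi(g),\phi\rangle=\mathcal{L}(\sigma(g)\varphi^\circ\otimes\phi)$, and set $\mathcal{W}(g)=\langle\Phi(g),\phi^\circ\rangle$. Then $\mathcal{W}(1)=0$ if and only if $\Phi=0$. For every $\lambda\in\Lambda^-$,
\begin{equation}
\label{eq:formula}
\mathcal{W}(\varpi^\lambda)=\mathcal{W}(1)\,\frac{\Delta_{\UU(W)}}{\Delta_{T_W}}\,\delta_{B^+}^{-1/2}(\varpi^\lambda)\,\Big(\sum_{w\in W_G}w(\bb\,\dd\,e^\lambda)\Big)(\chi,\eta).
\end{equation}
\end{theorem}

The sum in \eqref{eq:formula} is a Laurent polynomial, so no condition is imposed on $(\chi,\eta)$. The coordinates of \cite[\S1.2]{Bo} are $\eta_j=y_{r+j}$, together with $\chi_i=x_i^{-1}$ in the inert case and $\chi_i=x_{n+1-i}$ in the split case. In these coordinates our $\bb$ is the factor written $\bb(\chi,\overline{\mu}\eta)$ there.

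The proof in \cite{Bo} uses the method of Casselman and Shalika \cite{Cas,CS}, in the form developed by Kato, Murase and Sugano \cite{KMS} and by Shen \cite{Shen}. A functional is built as an integral over an open orbit and continued analytically. Uniqueness of Fourier--Jacobi models gives functional equations, whose factors are computed from integrals on $\mathrm{SL}_2$ and $\mathrm{SU}_3$. The value at the identity is found last, from identities between characters of the dual group.

We need none of these steps. We work in the universal module $M=(C_c(G/K)\otimes\overline{\nu})_H$, which is free of rank one over $\mathcal{H}$. Its standard basis is given by a sum over $W_G$ with one unknown rational coefficient. A vector fixed by a compact subgroup of $H$ pairs to zero with any vector of $\overline{\nu}$ whose average over that subgroup vanishes. One such remark for each simple root determines the coefficient up to a $W_G$-invariant factor, and a comparison of leading terms determines this factor. The only averages needed are those of indicator functions in at most two variables (Lemma~\ref{lem:average}). All coranks, including $r=0$, are treated together.

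Several ingredients are not new. The basis of $M$ and its freeness are due to Boisseau \cite[\S3]{Bo}. We reprove them along the same two steps, an orbit decomposition and a triangularity argument, which have their model in \cite{KMS}. Lemma~\ref{lem:BC} is a theorem of Borel and Casselman \cite{Bor,Cas}, and its use to expand spherical functions goes back to \cite{Cas}. Working over the universal ring $A$ follows \cite{HKP}. For the Whittaker model, proofs that avoid intertwining operators were given by Gurevich \cite{Gu}, Gurevich and Karasiewicz \cite{GK}, and Luo \cite{Luo}. The relations \eqref{eq:wall} below are akin to the straightening relations used by Corato-Zanarella \cite{CZ} for symmetric spaces. What is added here is the derivation of all the functional equations from Lemma~\ref{lem:average}, and of the constant from the triangularity.

\subsection{The Ichino--Ikeda identity}

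Give $H\cap K$ volume one and normalize $(\phi^\circ,\phi^\circ)=1$. The linear form
\[
f\in C_c^\infty(G)\longmapsto\int_Hf(h)\,(\overline{\nu}(h)\phi^\circ,\phi^\circ)\,dh
\]
extends continuously to the weak Harish-Chandra Schwartz space $\mathcal{C}^w(G)$ \cite[Proposition~9.2]{BLX}. This extension $\mathcal{P}_H$ is, by definition, the local period. The next result is due to Xue \cite{Xue} for $r=0$ and to Boisseau \cite{Bo} in general. In \S\ref{sec:II} we deduce it from the formula, with no reduction to corank zero.

\begin{theorem}
\label{thm:II}
Let $\sigma$ be a tempered unramified irreducible representation of $G$, with zonal spherical function $c_\sigma$. Then
\[
\mathcal{P}_H(c_\sigma)=\Delta_{\UU(V)}\frac{L(\frac12,\sigma\otimes\overline{\mu})}{L(1,\sigma,\mathrm{Ad})}.
\]
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation, lists the standard facts that we quote, and computes the averages in the Weil representation. Section~\ref{sec:mult1} describes $M$ and proves Theorem~\ref{thm:mult1}. Theorem~\ref{thm:formula} is proved in \S\ref{sec:formula}, and Theorem~\ref{thm:II} in \S\ref{sec:II}.

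\section{The groups and the Weil representation}
\label{sec:prelim}

\subsection{General notations}
\label{subsec:notations}

\subsubsection{}
Let $\oo$ be the ring of integers of $k$. In the split case, $\UU(V)=\GL_n(F)$ and $\UU(W)=\GL_m(F)$ is the middle block. In the inert case, fix a unit $\iota\in\oo$ of trace zero and a basis $\mathbf{e}_1,\dots,\mathbf{e}_n$ of $V$ in which the form is antidiagonal, with $\langle\mathbf{e}_i,\mathbf{e}_{n+1-i}\rangle=1$ for $i\leq n_-$ and with middle entry $\iota$ in the odd case. The space $W$ is spanned by $\mathbf{e}_{r+1},\dots,\mathbf{e}_{n-r}$.

The group $K_V$ is the stabilizer of the standard lattice $L_0\subset k^n$, and we identify $gK_V$ with the lattice $gL_0$. For a subgroup $X\subset\UU(V)$, put $X(\oo)=X\cap K_V$ and let $X(\varpi)\subset X(\oo)$ be the kernel of reduction. Thus $K_W=\UU(W)(\oo)$. The upper triangular Borel subgroups are $B_V=T_VN_V$ and $B_W=T_WN_W$, and a superscript ``$-$'' denotes their opposites.

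Let $N$ be the unipotent radical of the standard parabolic subgroup of $\UU(V)$ with blocks $(1,\dots,1,m,1,\dots,1)$. Then $H=\UU(W)\ltimes N$. It contains $N_V$, and it is embedded in $G$ by the inclusion into $\UU(V)$ and the projection onto $\UU(W)$. Put $K_H=H\cap K$. If $C$ is a compact group acting on a vector, $\Av_C$ denotes the average over $C$.

\subsubsection{}
Let $(\varepsilon_i)$ be the standard basis of $\Lambda_V=\zz^{n_-}$, and view $\Lambda_W=\zz^J$ as a sublattice. Roots are identified with vectors through the standard inner product. For $a\in\Lambda_V$, the element $\varpi^a\in T_V$ has diagonal entries $\varpi^{a_1},\dots,\varpi^{a_{n_-}}$, followed in the inert case by $1$ if $n$ is odd and then by $\varpi^{-a_{n_-}},\dots,\varpi^{-a_1}$. Put
\[
\varrho(a)=\sum_i(n+1-2i)a_i,\qquad \hgt(a,b)=\varrho(a)-\varrho(b),\qquad \delta(\lambda)=q^{-\hgt(\lambda)}.
\]
The modular characters of $B_V$ and $B_W$ are both given by $q^{-\varrho}$. Hence $\delta$ is the modular character of the Borel subgroup $Q=B_V\times B_W^-=TN_Q$ opposite to $B^+$. The cone $\Lambda^-$ consists of the pairs $(a,b)$ with $a$ dominant for $B_V$ and $b$ antidominant for $B_W$, that is, of the $Q$-dominant elements. The \emph{height} $\hgt$ is non-negative on $\Lambda^-$. It defines a grading on $A$, and every monomial other than $1$ in $\bb$ or in $\dd^{-1}$ has negative height.

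\subsubsection{}
Put $l=n_-$ and $\Gamma=\Gamma_V\sqcup\Gamma_W$, where
\[
\Gamma_V=\{\varepsilon_i-\varepsilon_{i+1}\mid 1\leq i<n_-\}\cup\{2\varepsilon_l\},\qquad
\Gamma_W=\{\varepsilon_{i+1}-\varepsilon_i\mid i,i+1\in J\}\cup\{-2\varepsilon_l\}.
\]
The roots $2\varepsilon_l$ and $-2\varepsilon_l$ are included only in the inert case, and only if $n_-\geq1$ and $m_-\geq1$ respectively. We call them \emph{long}, and we call the other elements of $\Gamma$ \emph{short}. Up to positive multiples, $\Gamma$ is the set of simple roots of $Q$. For $\lambda=(a,b)$, we write $\langle\lambda,\gamma\rangle$ for $\langle a,\gamma\rangle$ if $\gamma\in\Gamma_V$ and for $\langle b,\gamma\rangle$ if $\gamma\in\Gamma_W$.

For $\gamma\in\Gamma$, the root subgroup $U_\gamma=\{n_\gamma(t)\}$ of $\UU(V)$ is contained in $H$. Here $t\in k$ if $\gamma$ is short and $t\in F$ if $\gamma$ is long. Let $U_\gamma(d)$ be the subgroup where $t$ has valuation at least $d$. It fixes $\varpi^aK_V$ if and only if $\langle a,\gamma\rangle\leq d$.

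\subsubsection{}
\label{subsubsec:facts}
Let $\pi=C_c(G/K)$ be the vector space with basis $G/K$. The group $G$ acts on the left, and $\mathcal{H}$ acts on the right by $gK*f=\sum_{g'\in G/K}f(g')\,gg'K$. Define a linear map
\[
\Sat:\pi\to A,\qquad \Sat(\mathsf{n}\varpi^\lambda K)=\delta^{1/2}(\lambda)e^\lambda\quad(\mathsf{n}\in N_Q,\ \lambda\in\Lambda).
\]
By the Iwasawa decomposition, it identifies the $N_Q$-coinvariants of $\pi$ with $A$. We quote the following standard facts.

\begin{itemize}
\item[(F1)] (Satake; see \cite{Car}.) The map $f\mapsto\widehat{f}=\Sat(K*f)$ is an isomorphism $\mathcal{H}\simeq A^{W_G}$, and $\Sat(v*f)=\Sat(v)\widehat{f}$. The element $f$ acts on the spherical vector of $I_{B^+}^G(\chi\boxtimes\eta)$ by $\widehat{f}(\chi,\eta)$.

\item[(F2)] (\cite[Proposition~4.4.4]{BT}.) Let $a\in\Lambda_V$ be dominant, with antidominant conjugate $a^-$. If $K_V\varpi^aK_V$ meets $N_V\varpi^{a'}K_V$, then $\varrho(a^-)\leq\varrho(a')\leq\varrho(a)$, and equality forces $a'=a^-$ or $a'=a$ respectively. For $a'=a^-$ the intersection is $\varpi^{a^-}K_V$. For $a'=a$ it therefore has $q^{\varrho(a)}$ cosets, by the Weyl invariance in (F1), and so equals $N_V(\oo)\varpi^aK_V$. The same holds for $\UU(W)$ and for the opposite Borel subgroups.

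\item[(F3)] (Iwahori--Matsumoto; see \cite[Proposition~4.1.1]{Ros}.) If $I$ is an Iwahori subgroup of $G$, every $1_{IgI}$ is invertible in $\mathcal{H}(G,I)$.

\item[(F4)] (Weyl; see \cite[Ch.~VI, \S3.3]{Bou}.) For $P\in A$, the sum $\sum_{w\in W_G}w(\dd P)$ lies in $A$.
\end{itemize}

\subsection{The Heisenberg--Weil representation}

\subsubsection{}
Write $\omega=\overline{\nu}$. We realize it in the usual mixed model $C_c^\infty(k^J)\otimes\omega_1$, for which see \cite[Ch.~2, \S II]{MVW} and \cite[\S7.4]{GI}. Here $\omega_1=\cc$ and $\phi_1^\circ=1$, except in the odd case. In that case $\omega_1$ is the space of compactly supported functions on $E$ such that
\begin{equation}
\label{eq:lattice}
f(u+u')=\overline{\psi}\big(\tfrac12\mathrm{tr}_{E/F}(\iota u\overline{u'})\big)f(u)\qquad(u\in E,\ u'\in\oo),
\end{equation}
the factor $\UU(1)$ of $T_W$ acts by multiplication of the variable, and $\phi_1^\circ=1_\oo$. The vector $\phi^\circ=1_{\oo^J}\otimes\phi_1^\circ$ is fixed by $K_H$.

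Let $u=(u_j)_{j\in J}$ be the variable in $k^J$. The element of $T_W$ with coordinates $(t_j)\in(k^\times)^J$ acts by rescaling the $u_j$ and multiplying by $(\overline{\mu}|\cdot|^{1/2})(\prod t_j)$. For $c\in\Lambda_W$, put $|c|=\sum c_j$ and $\tau^c=\mu_0^{|c|}\omega(\varpi^c)$. Then
\begin{equation}
\label{eq:tau}
\tau^c\phi^\circ=q^{-|c|/2}\,1_{\prod_j\varpi^{-c_j}\oo}\otimes\phi_1^\circ .
\end{equation}
The root subgroups act as in the table below. We use the convention $u_r=1$, we rescale or conjugate the parameter $t$ when convenient, and $\psi'$ denotes an additive character whose conductor is the ring of integers.
\begin{center}
\begin{tabular}{|l|l|}
\hline
$\gamma\in\Gamma$ & action of $n_\gamma(t)$\\
\hline\hline
$\varepsilon_i-\varepsilon_j$, with $j\in J$ & substitution $u_j\mapsto u_j+tu_i$\\
$\varepsilon_i-\varepsilon_{i+1}$, with $i\in J$ and $i+1\notin J$ & multiplication by $\psi'(tu_i)$\\
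$\varepsilon_i-\varepsilon_{i+1}$, with $i,i+1\notin J$ & multiplication by $\psi'(t)$\\
$2\varepsilon_l$ & multiplication by $\psi'(tu_l\overline{u_l})$\\
\hline
\end{tabular}
\end{center}

\begin{lem}
\label{lem:torus}
The vectors $\tau^c\phi^\circ$, for $c\in\Lambda_W$, form a basis of $\omega^{T_W(\oo)}$.
\end{lem}

\begin{proof}
The functions $1_{\varpi^d\oo}$, for $d\in\zz$, form a basis of the $\oo^\times$-invariants of $C_c^\infty(k)$. It remains to show that $\omega_1^{\UU(1)}=\cc\phi_1^\circ$ in the odd case. Let $f$ be invariant and let $u\in E$ have valuation $-d<0$. For $t\in\varpi^{2d-1}\oo_F$, the element $g=(1+\iota t)/(1-\iota t)$ lies in $\UU(1)$ and $gu-u\in\oo$. So \eqref{eq:lattice} gives $f(u)=f(gu)=\psi(2\iota^2tu\overline{u})f(u)$. This character of $t$ is non-trivial, whence $f(u)=0$. Thus $f$ is supported on $\oo$, where it is constant.
\end{proof}

\subsubsection{}
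For $\gamma\in\Gamma$, let $\Theta_\gamma$ be the set of $\theta\in\{\pm\varepsilon_j\mid j\in J\}$ such that $\langle\theta,\gamma\rangle>0$. It has at most two elements. The next lemma is the main computation of the paper.

\begin{lem}
\label{lem:average}
For every $\gamma\in\Gamma$,
\[
\phi^\circ-\Av_{U_\gamma(-1)}\phi^\circ=\prod_{\theta\in\Theta_\gamma}(1-q^{-1/2}\tau^{-\theta})\,\phi^\circ .
\]
\end{lem}

\begin{proof}
By \eqref{eq:tau}, the factor attached to $\theta=\varepsilon_j$ replaces $1_\oo(u_j)$ by $1_{\oo^\times}(u_j)$. The factor attached to $\theta=-\varepsilon_j$ replaces it by $(1_\oo-q^{-1}1_{\varpi^{-1}\oo})(u_j)$. Now go through the table. If $n_\gamma(t)$ acts by $\psi'(t)$, the average is zero and $\Theta_\gamma$ is empty. If it acts by $\psi'(tu_i)$ or $\psi'(tu_i\overline{u_i})$ with $i\in J$, the average restricts $\phi^\circ$ to $u_i\in\varpi\oo$, and $\Theta_\gamma=\{\varepsilon_i\}$. If it acts by $u_j\mapsto u_j+tu_i$, the average changes nothing where $u_i\in\varpi\oo$, and replaces $1_\oo(u_j)$ by $q^{-1}1_{\varpi^{-1}\oo}(u_j)$ where $u_i$ is a unit. The formula holds in each case.

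The root $-2\varepsilon_l$ is obtained from $2\varepsilon_l$ by conjugating by the corresponding reflection in $K_W$. This reflection fixes $\phi^\circ$, and it exchanges $\tau^{\varepsilon_l}$ and $\tau^{-\varepsilon_l}$ because $\mu_0=-1$.
\end{proof}

\begin{cor}
\label{cor:fixed}
If a linear combination of the $\tau^c\phi^\circ$ is fixed by $U_\gamma(d)$, then every $c$ occurring in it satisfies $\langle c,\gamma\rangle\leq d$.
\end{cor}

\begin{proof}
Let $d'$ be the largest value of $\langle c,\gamma\rangle$ that occurs, and suppose that $d'>d$. The combination is then unchanged by $\Av_{U_\gamma(d'-1)}$. This operator fixes the terms with $\langle c,\gamma\rangle<d'$. By Lemma~\ref{lem:average} conjugated by $\varpi^c$, it sends each term with $\langle c,\gamma\rangle=d'$ into the span of the $\tau^{c'}\phi^\circ$ with $\langle c',\gamma\rangle<d'$. This contradicts Lemma~\ref{lem:torus}.
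\end{proof}

\section{Multiplicity one for Whittaker--Shintani functions}
\label{sec:mult1}

Let $M=(\pi\otimes\omega)_H$ be the space of $H$-coinvariants, which is an $\mathcal{H}$-module. Write $[v,\phi]$ for the class of $v\otimes\phi$, and put $\Psi_\lambda=[\varpi^\lambda K,\phi^\circ]$. The formula $[gK,\phi]\mapsto\langle\Phi(g),\phi\rangle$ identifies $(\Ind_H^G\nu)^K$ with the dual of $M$, compatibly with $\mathcal{H}$. In this section we show that $M$ is free on $\Psi_0$ and find the leading term of $\Psi_\lambda$.

\subsection{A basis}

\begin{prop}
\label{prop:basis}
The $\Psi_\lambda$, for $\lambda\in\Lambda^-$, form a basis of $M$. For $x\in G/K$ and $\phi\in\omega$, the class $[x,\phi]$ is a combination of those $\Psi_\lambda$ for which $\varpi^\lambda K\in Hx$.
\end{prop}

\begin{proof}
By the Iwasawa decomposition of $\UU(V)$ and the Cartan decomposition of $\UU(W)$, each $H$-orbit in $G/K$ contains exactly one point $x_a=(\varpi^aK_V,K_W)$ such that $(a_j)_{j\in J}$ is dominant for $B_W$. Its stabilizer $H_a$ is compact, so the maps $\phi\mapsto[x_a,\phi]$ give an isomorphism $\bigoplus_a\omega^{H_a}\simeq M$. The class $[x_a,\tau^c\phi^\circ]$ is a non-zero multiple of $\Psi_{(a-c,-c)}$, and each $\lambda\in\Lambda^-$ is of the form $(a-c,-c)$ for exactly one such pair $(a,c)$. It is therefore enough to prove that $\omega^{H_a}$ is spanned by the $\tau^c\phi^\circ$ with $(a-c,-c)\in\Lambda^-$.

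Suppose that $h\in H$ fixes $\varpi^\lambda K$, with $\lambda\in\Lambda^-$. The matrix entries of $h$ on or above the diagonal are integral, because the first component of $\lambda$ is dominant. Its non-zero entries below the diagonal lie in the $W$-block, and they are integral because the second component is antidominant. The same applies to $h^{-1}$, so $h\in K_H$. Conjugating by $\varpi^c$, we see that $H_a$ fixes $\tau^c\phi^\circ$ whenever $(a-c,-c)\in\Lambda^-$.

Conversely, $H_a$ contains $T_W(\oo)$, the groups $U_\gamma(\langle a,\gamma\rangle)$ for $\gamma\in\Gamma_V$, and the groups $U_\gamma(0)$ for $\gamma\in\Gamma_W$. By Lemma~\ref{lem:torus} and Corollary~\ref{cor:fixed}, an $H_a$-fixed vector is a combination of vectors $\tau^c\phi^\circ$ with $\langle a-c,\gamma\rangle\geq0$ on $\Gamma_V$ and $\langle-c,\gamma\rangle\geq0$ on $\Gamma_W$. These inequalities say that $(a-c,-c)\in\Lambda^-$.
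\end{proof}

\subsection{Freeness and proof of Theorem~\ref{thm:mult1}}
\label{subsec:free}

Put $\kappa=\Delta_{T_W}/\Delta_{\UU(W)}$. For $\lambda\in\Lambda^-$, let $\kappa_\lambda$ be the number of cosets in $K_H\varpi^\lambda K/K$.

\begin{lem}
\label{lem:triangular}
For $\lambda\in\Lambda^-$, the difference $\Psi_0*1_{K\varpi^\lambda K}-\kappa_\lambda\Psi_\lambda$ is a combination of the $\Psi_{\lambda'}$ with $\lambda'\in\Lambda^-$ and $\hgt(\lambda')<\hgt(\lambda)$. If $\lambda$ is regular, then $\kappa_\lambda=\kappa\,\delta(\lambda)^{-1}$.
\end{lem}

\begin{proof}
Write $\lambda=(a,b)$. The element $\Psi_0*1_{K\varpi^\lambda K}$ is the sum of the $[x,\phi^\circ]$ over $x\in K\varpi^\lambda K/K$. Suppose that such an $x$ lies in the $H$-orbit of $\varpi^{\lambda'}K$, with $\lambda'=(a',b')\in\Lambda^-$. Since $H=K_WN_VT_W$, there are $g\in K_W\subset H$ and $c\in\Lambda_W$ such that
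\[
g^{-1}x\in N_V\varpi^{a'+c}K_V\times N_W\varpi^{b'+c}K_W .
\]
By (F2), $\varrho(a'+c)\leq\varrho(a)$ and $\varrho(b'+c)\geq\varrho(b)$, so $\hgt(\lambda')\leq\hgt(\lambda)$. If equality holds, (F2) also gives $g^{-1}x=(\mathsf{n}\varpi^aK_V,\varpi^bK_W)$ with $\mathsf{n}\in N_V(\oo)\subset K_H$. The image of $\mathsf{n}$ in $N_W(\oo)$ fixes $\varpi^bK_W$, so $x\in K_H\varpi^\lambda K$. Each such $x$ contributes $\Psi_\lambda$, since $K_H$ fixes $\phi^\circ$. With Proposition~\ref{prop:basis}, this proves the first assertion.

Let $\lambda$ be regular. The stabilizer of $\varpi^bK_W$ in $K_H$ is $N_V(\oo)\cdot T_W(\oo)\cdot\varpi^bN_W^-(\oo)\varpi^{-b}$. Its index in $K_H$ is
\[
\frac{|\UU(W)(\mathbb{F}_{q_F})|}{|B_W(\mathbb{F}_{q_F})|}\,\big[N_W^-(\varpi):\varpi^bN_W^-(\oo)\varpi^{-b}\big]
=\frac{|\UU(W)(\mathbb{F}_{q_F})|}{|T_W(\mathbb{F}_{q_F})|\,q_F^{m^2-m}}\,q^{-\varrho(b)}=\kappa\,q^{-\varrho(b)} .
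\]
The last two factors of this stabilizer fix $\varpi^aK_V$, so the orbit of $\varpi^aK_V$ under it has $q^{\varrho(a)}$ elements. Hence $\kappa_\lambda=\kappa q^{\hgt(\lambda)}$.
\end{proof}

By Proposition~\ref{prop:basis}, Lemma~\ref{lem:triangular} and induction on the height, the map $f\mapsto\Psi_0*f$ is an isomorphism $\mathcal{H}\simeq M$. Passing to duals proves Theorem~\ref{thm:mult1}.

From now on we identify $M$ with $A^{W_G}$, by sending $\Psi_0*f$ to $\widehat{f}$. In particular $\Psi_0=1$. By (F2), the component of highest height in the Satake transform of $1_{K\varpi^\lambda K}$ is $\delta^{-1/2}(\lambda)e^\lambda$. The same induction shows that the component of highest height in $\Psi_\lambda$ is $\kappa_\lambda^{-1}\delta^{-1/2}(\lambda)e^\lambda$. Thus, for regular $\lambda\in\Lambda^-$,
\begin{equation}
\label{eq:leading}
\delta^{-1/2}(\lambda)\Psi_\lambda=\kappa^{-1}e^\lambda+\text{terms of lower height}.
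\end{equation}

\section{Formula for the Whittaker--Shintani function}
\label{sec:formula}

Let $\mathcal{K}$ be the fraction field of $A$, and let $\Tr=\sum_{w\in W_G}w$ be the trace from $\mathcal{K}$ to $\mathcal{K}^{W_G}$. We use twice Dedekind's lemma: distinct homomorphisms from a semigroup to $\mathcal{K}^\times$ are linearly independent over $\mathcal{K}$.

\subsection{Iwahori-fixed vectors}

\subsubsection{}
Let $I=I_V\times I_W$ be the inverse image in $K$ of the reduction of one of the two Borel subgroups
\[
B_V\times B_W,\qquad T_VN_W^-N\times B_W^- .
\]
In both cases $I_W\subset I_V$, and the group $I_V\cap N_V\subset K_H$ projects onto $I_W\cap N_W$. We have the Iwahori factorization $I=(I\cap N_Q)(I\cap B^+)$. So if $v\in\pi$ is fixed by $I\cap B^+$, then
\begin{equation}
\label{eq:AvI}
\Av_Iv=\Av_{I\cap N_Q}v,\qquad\text{and hence}\qquad\Sat(\Av_Iv)=\Sat(v).
\end{equation}

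\begin{lem}[Borel, Casselman]
\label{lem:BC}
The map $\Sat:\pi^I\to A$ is bijective.
\end{lem}

\begin{proof}
Let $\lambda\in\Lambda^-$. By (F3), the operator $v\mapsto\Av_I\varpi^\lambda v$ is invertible on $\pi^I$. The vector $\varpi^\lambda v$ is fixed by $I\cap B^+$, so by \eqref{eq:AvI} the map $\Sat$ carries this operator to multiplication by $\delta^{1/2}(\lambda)e^\lambda$. The image of $\Sat$ thus contains $1$ and is stable under every $e^{\pm\lambda}$, so it is all of $A$.

If $\Sat(v)=0$, then $v$ is killed by averaging over a large compact subgroup of $N_Q$. We may take this subgroup to be $\varpi^{-\lambda}(I\cap N_Q)\varpi^\lambda$, with $\lambda$ far from the walls of $\Lambda^-$. Then $\Av_I\varpi^\lambda v=0$ by \eqref{eq:AvI}, and so $v=0$.
\end{proof}

\subsubsection{}
Call $v\in\pi$ \emph{admissible} if it is fixed by one of the groups
\[
C_V=T_V(\oo)N_V^-(\varpi)\times B_W(\oo),\qquad C_W=B_V^-(\oo)\times T_W(\oo)N_W(\varpi).
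\]
These contain $I\cap B^+$ for the first and the second choice of $I$ respectively. Both fix $\varpi^\lambda K$ when $\lambda\in\Lambda^-$.

\begin{prop}
\label{prop:trace}
There is $\mathbf{c}\in\mathcal{K}$ such that $[v,\phi^\circ]=\Tr(\mathbf{c}\,\Sat(v))$ for every admissible $v$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:BC} and (F1), there is an $A^{W_G}$-linear map $A\to M=A^{W_G}$ sending $\Sat(v)$ to $[v,\phi^\circ]$ for all $v\in\pi^I$. As the trace form is non-degenerate, this map is $P\mapsto\Tr(\mathbf{c}_IP)$ for some $\mathbf{c}_I\in\mathcal{K}$.

Suppose that $v$ is fixed by $I\cap B^+$. Averaging $v$ over a subgroup of $K_H$ does not change $[v,\phi^\circ]$. Average first over $I_V\cap N_V\subset K_H$. Its projection to $\UU(W)$ fixes $v$, so the result is $\Av_{(I_V\cap N_V)\times1}v=\Av_{I_V\times1}v$. Average next over $I_W\subset K_H$. Since $I_W\subset I_V$, the result is $\Av_Iv$. By \eqref{eq:AvI}, we obtain $[v,\phi^\circ]=\Tr(\mathbf{c}_I\Sat(v))$.

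In particular, $\Tr(\mathbf{c}_Ie^\lambda)$ is the same for the two choices of $I$ when $\lambda\in\Lambda^-$. By Dedekind's lemma, the two elements $\mathbf{c}_I$ are equal.
\end{proof}

\subsection{Functional equations}

\subsubsection{}
Fix $\gamma\in\Gamma$, and let $s\in W_G$ be the corresponding simple reflection. Write $\gamma=\varepsilon-\varepsilon'$ if $\gamma$ is short and $\gamma=2\varepsilon$ if $\gamma$ is long. View $\varepsilon$ and $\varepsilon'$ in the factor of $\Lambda$ to which $\gamma$ belongs, and put $z=e^\varepsilon$ and $z'=e^{\varepsilon'}$. Thus $z$ is one of $x_i$, $y_{i+1}$, $x_l$, $y_l^{-1}$. The reflection $s$ exchanges $z$ and $z'$ if $\gamma$ is short, and inverts $z$ if $\gamma$ is long. For $c\in\Lambda_W$, write $(x\ty)^c=\prod_j(x_j\ty_j)^{c_j}$. Define
\[
f_\gamma=\prod_{\theta\in\Theta_\gamma}\big(1-q^{-1/2}(x\ty)^\theta\big),\qquad
g_\gamma=\begin{cases}
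z^{-1}&\gamma\text{ short,}\\
1+z^{-1}&\gamma\text{ long, even case,}\\
1+q_Fz^{-1}&\gamma\text{ long, odd case.}
\end{cases}
\]

\begin{prop}
\label{prop:wall}
The element $\mathbf{c}f_\gamma g_\gamma$ changes sign under $s$.
\end{prop}

\begin{proof}
Let $\lambda=(a,b)\in\Lambda$ satisfy $\langle\lambda,\gamma\rangle=0$ and $\langle\lambda,\gamma'\rangle\geq10$ for all other $\gamma'\in\Gamma$. Define
\[
v=\varpi^{\lambda-\varepsilon}K\quad(\gamma\text{ short}),\qquad
v=\varpi^{\lambda-\varepsilon}K+\sum_{t\in\varpi^{-1}\oo_F/\oo_F}n_\gamma(t)\varpi^\lambda K\quad(\gamma\text{ long}).
\]
In the last sum $n_\gamma(t)$ acts only on the factor of $G$ to which $\gamma$ belongs, so it lies in $N_Q$. For long $\gamma$, the number $\delta^{1/2}(-\varepsilon)$ is $q_F$ in the even case and $q_F^2$ in the odd case. Hence $\Sat(v)$ is always a non-zero multiple of $g_\gamma e^\lambda$. We check two properties of $v$.

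\smallskip
(i) \emph{The subgroup $U_\gamma(-1)$ of $H$ fixes $v$.} In the factor to which $\gamma$ belongs, this holds by construction. In the other factor, either $U_\gamma$ acts trivially, or $-\gamma\in\Gamma$ and the component of $\lambda$ in that factor pairs with $\gamma$ to at most $-10$.

\smallskip
(ii) \emph{If $c$ is the sum of a subset of $\Theta_\gamma$, then $\varpi^{(c,c)}v$ is admissible.} Suppose that $\gamma\in\Gamma_V$. We show that $C_V$ fixes this vector. Its second component is $\varpi^{b+c}K_W$ with $b+c$ antidominant, and this is fixed by $B_W(\oo)$. For the first component, note that $T_V(\oo)N_V^-(\varpi)$ stabilizes the lattice $\bigoplus_i\varpi^{d_i}\oo\mathbf{e}_i$ as soon as
\begin{equation}
\label{eq:exponents}
d_{i'}-d_i\leq1\qquad\text{for all }1\leq i<i'\leq n.
\end{equation}
If $\gamma$ is short, the first component is the lattice $\varpi^{a-\varepsilon+c}L_0$. It satisfies \eqref{eq:exponents}, because $a-\varepsilon+c$ pairs with $\gamma$ to at least $-1$ and is far from the other walls.

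If $\gamma$ is long, let $L'=\varpi^aL_0\cap\varpi^{a-\varepsilon}L_0$. The self-dual lattices containing $L'$ correspond to the $q_F+1$ isotropic lines in the Hermitian plane $(L')^\vee/L'$ over the residue field. They are therefore exactly the $q_F+1$ lattices in the first component of $v$. So it is enough to check \eqref{eq:exponents} for $L'$ and $\varpi^{\varepsilon_l}L'$. Their exponents are
\[
(a_1,\dots,a_{l-1},0,[0],1,-a_{l-1},\dots,-a_1)\quad\text{and}\quad(a_1,\dots,a_{l-1},1,[0],0,-a_{l-1},\dots,-a_1),
\]
where $[0]$ appears in the odd case only. Both satisfy \eqref{eq:exponents}.

If $\gamma\in\Gamma_W$, the first component is $\varpi^{a+c}K_V$ with $a+c$ dominant, and this is fixed by $B_V^-(\oo)$. The argument above, applied to $W$ with the order of its basis reversed, shows that $T_W(\oo)N_W(\varpi)$ fixes the second component. So $C_W$ fixes the vector.

\smallskip
For $c$ as in (ii), we have $\hgt(c,c)=0$, and Proposition~\ref{prop:trace} gives
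\[
[v,\tau^{-c}\phi^\circ]=\mu_0^{-|c|}\,[\varpi^{(c,c)}v,\phi^\circ]=\Tr\big(\mathbf{c}\,(x\ty)^c\,\Sat(v)\big).
\]
By (i), the class $[v,\phi^\circ-\Av_{U_\gamma(-1)}\phi^\circ]$ is zero. Expanding the product in Lemma~\ref{lem:average}, we conclude that
\begin{equation}
\label{eq:wall}
\Tr(\mathbf{c}f_\gamma g_\gamma e^\lambda)=0 .
\end{equation}
The elements $\lambda$ under consideration form a semigroup, and each has stabilizer $\{1,s\}$ in $W_G$. So the characters $\lambda\mapsto e^{w\lambda}$ of this semigroup are indexed by $W_G/\{1,s\}$. By Dedekind's lemma, the coefficient $\mathbf{c}f_\gamma g_\gamma+s(\mathbf{c}f_\gamma g_\gamma)$ of $e^\lambda$ in \eqref{eq:wall} vanishes.
\end{proof}

\subsubsection{}
The expected coefficient $\bb\dd$ satisfies the same equations.

\begin{lem}
\label{lem:bd}
The element $\bb\dd f_\gamma g_\gamma$ changes sign under $s$.
\end{lem}

\begin{proof}
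By \eqref{eq:b}, $\bb$ is a product of factors $1-q^{-1/2}\xi$ with $\xi$ a signed monomial. The table lists those $\xi$ for which $s(\xi)$ does not also occur in $\bb$. An entry involving $\ty_j$ with $j\notin J$ is to be omitted, and the bracketed entries concern the odd case only.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$\gamma$ & $\xi$ & $s(\xi)$\\
\hline\hline
$\varepsilon_i-\varepsilon_{i+1}\in\Gamma_V$ & $x_{i+1}\ty_i,\ \ (x_i\ty_{i+1})^{-1}$ & $x_i\ty_i,\ \ (x_{i+1}\ty_{i+1})^{-1}$\\
$\varepsilon_{i+1}-\varepsilon_i\in\Gamma_W$ & $x_{i+1}\ty_i,\ \ (x_i\ty_{i+1})^{-1}$ & $x_{i+1}\ty_{i+1},\ \ (x_i\ty_i)^{-1}$\\
$2\varepsilon_l$ & $x_l^{-1}\ty_l,\ \ [-z^{-1}]$ & $x_l\ty_l,\ \ [-z]$\\
$-2\varepsilon_l$ & $x_l^{-1}\ty_l,\ \ [-z^{-1}]$ & $(x_l\ty_l)^{-1},\ \ [-z]$\\
\hline
\end{tabular}
\end{center}
The unbracketed entries of the last column are the $(x\ty)^\theta$ with $\theta\in\Theta_\gamma$. So $\bb f_\gamma$ is $s$-invariant, except when $\gamma$ is long in the odd case, where $\bb f_\gamma(1+q_F^{-1}z)$ is $s$-invariant instead.

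The reflection $s$ permutes all the factors of $\dd$ but one. In the three cases of the definition of $g_\gamma$, this factor is $(1-z'/z)^{-1}$, $(1-z^{-1})^{-1}$ and $(1-z^{-2})^{-1}$. Its product with $g_\gamma$ is, respectively,
\[
\frac{1}{z-z'},\qquad\frac{z+1}{z-1},\qquad(1+q_F^{-1}z)\cdot\frac{q_F}{z-z^{-1}} .
\]
Each of the three fractions changes sign under $s$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}
\label{subsec:end}

By Proposition~\ref{prop:wall} and Lemma~\ref{lem:bd}, the quotient $\mathbf{c}/(\bb\dd)$ is fixed by every simple reflection, hence by $W_G$. By Proposition~\ref{prop:trace}, for $\lambda\in\Lambda^-$ we have
\[
\delta^{-1/2}(\lambda)\Psi_\lambda=\frac{\mathbf{c}}{\bb\dd}\,\Tr(\bb\dd e^\lambda).
\]
Put $Z=\Tr(\bb\dd)$, which lies in $A^{W_G}$ by (F4). Since $\Psi_0=1$, the case $\lambda=0$ gives $\mathbf{c}/(\bb\dd)=Z^{-1}$. Therefore
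\begin{equation}
\label{eq:Z}
\Tr(\bb\dd e^\lambda)=Z\,\delta^{-1/2}(\lambda)\Psi_\lambda\qquad(\lambda\in\Lambda^-).
\end{equation}

We now compute $Z$. Expand the elements of $\mathcal{K}$ by decreasing height. Then $\bb\dd$ is $1$ plus terms of negative height. Take $\lambda$ so far from the walls that $w(\bb\dd)e^{w\lambda}$ has height less than $\hgt(\lambda)$ for every $w\neq1$. The leading term on the left of \eqref{eq:Z} is then $e^\lambda$. By \eqref{eq:leading}, $Z$ is $\kappa$ plus terms of negative height. But $Z$ is a $W_G$-invariant Laurent polynomial, and the heights in any $W_G$-orbit add up to zero. So there are no terms of negative height, and $Z=\kappa$. We have proved the identity
\begin{equation}
\label{eq:universal}
\Psi_\lambda=\kappa^{-1}\delta^{1/2}(\lambda)\,\Tr(\bb\dd e^\lambda)\qquad(\lambda\in\Lambda^-).
\end{equation}

Finally, let $\Phi$ be as in Theorem~\ref{thm:formula}, viewed as a linear form on $M$. It sends $\Psi_\lambda$ to $\mathcal{W}(\varpi^\lambda)$. By (F1), it sends $\Psi_0*f$ to $\widehat{f}(\chi,\eta)\mathcal{W}(1)$. It is therefore $\mathcal{W}(1)$ times the evaluation map of $M=A^{W_G}$ at $(\chi,\eta)$. So $\Phi=0$ if and only if $\mathcal{W}(1)=0$, and \eqref{eq:formula} is the value of \eqref{eq:universal} at $(\chi,\eta)$. \qed

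\section{Proof of the Ichino--Ikeda identity}
\label{sec:II}

We prove Theorem~\ref{thm:II} by computing one linear form on $M$ in two ways. The second computation adapts Macdonald's proof of the orthogonality of Hall--Littlewood polynomials \cite[\S10]{Mac2}.

\subsection{The Plancherel formula}

Let $\widehat{T}_u$ be the compact torus of unitary unramified characters of $T$, with Haar probability measure $dt$. Let $\sigma_t$ be the tempered unramified representation attached to $t\in\widehat{T}_u$. Macdonald's Plancherel formula \cite[Theorem~5.1.2]{Mac1}, with its $c$-function written in terms of $L$-factors, states that
\[
f(g^{-1})=\frac{1}{|W_G|\Delta_{\UU(V)}\Delta_{\UU(W)}}\int_{\widehat{T}_u}\widehat{f}(t)\,c_{\sigma_t}(g)\,\frac{L(1,\sigma_t,\mathrm{Ad})}{|\dd(t)|^2}\,dt\qquad(f\in\mathcal{H}).
\]
The functions $c_{\sigma_t}$ are bi-$K$-invariant, pointwise continuous in $t$, and bounded by Harish-Chandra's function $\Xi$. So $t\mapsto c_{\sigma_t}$ is continuous for the norm $\sup|\cdot|/(\Xi\varsigma)$, where $\varsigma$ is a logarithmic height on $G$. We may therefore apply $\mathcal{P}_H$ under the integral sign.

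Define a linear form $\mathcal{L}_0$ on $M$ by $\mathcal{L}_0[hK,\phi]=(\omega(h^{-1})\phi,\phi^\circ)$ for $h\in H$, and by zero on the other $H$-orbits. Then $\mathcal{L}_0(\Psi_0*f)$ is the value of $\mathcal{P}_H$ at $g\mapsto f(g^{-1})$. Hence, for all $P\in M=A^{W_G}$,
\begin{equation}
\label{eq:planch}
\mathcal{L}_0(P)=\frac{1}{|W_G|\Delta_{\UU(W)}}\int_{\widehat{T}_u}P(t)\,\frac{\mathcal{P}_H(c_{\sigma_t})L(1,\sigma_t,\mathrm{Ad})}{\Delta_{\UU(V)}}\,\frac{dt}{|\dd(t)|^2}.
\end{equation}
By the Stone--Weierstrass theorem, \eqref{eq:planch} determines the continuous $W_G$-invariant function $t\mapsto\mathcal{P}_H(c_{\sigma_t})$. It is thus enough to show that, for all $\lambda\in\Lambda^-$,
\begin{equation}
\label{eq:goal}
\mathcal{L}_0(\Psi_\lambda)=\frac{1}{|W_G|\Delta_{\UU(W)}}\int_{\widehat{T}_u}\Psi_\lambda(t)\,L(\tfrac12,\sigma_t\otimes\overline{\mu})\,\frac{dt}{|\dd(t)|^2}.
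\end{equation}

\subsection{Proof of Theorem~\ref{thm:II}}

Put $\|c\|=\sum|c_j|$. By \eqref{eq:tau}, the left side of \eqref{eq:goal} is $\mu_0^{|c|}q^{-\|c\|/2}$ if $\lambda=(c,c)$ with $c\in\Lambda_W$. It is zero otherwise, because $\varpi^\lambda K$ is then not in $HK$.

The Rankin--Selberg factor $L(\frac12,\sigma_t\otimes\overline{\mu})$ is the product of the $(1-q^{-1/2}\xi)^{-1}$, where $\xi$ runs over
\begin{itemize}
\item the $(x_i\ty_j)^{\pm1}$, in all cases;
\item the $(x_i^{-1}\ty_j)^{\pm1}$, in the inert case;
\item the $-x_i^{\pm1}$, the $\ty_j^{\pm1}$ and $-1$, in the odd case.
\end{itemize}
The $\xi$ of negative height give $\bb^{-1}$, and those of positive height give its complex conjugate. Those of height zero are the $(x_j\ty_j)^{\pm1}$, together with $-1$ in the odd case. They give
\[
\Pi=\Delta_{T_W}\sum_{c\in\Lambda_W}q^{-\|c\|/2}(x\ty)^c .
\]
Insert \eqref{eq:universal} in \eqref{eq:goal}. As $L(\frac12,\sigma_t\otimes\overline{\mu})|\dd(t)|^{-2}$ is $W_G$-invariant, the $|W_G|$ terms of the trace contribute equally. The right side of \eqref{eq:goal} becomes
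\[
\frac{\delta^{1/2}(\lambda)}{\Delta_{T_W}}\int_{\widehat{T}_u}\frac{e^\lambda\,\Pi}{\overline{\bb}\;\overline{\dd}}\,dt .
\]
The function $1/(\overline{\bb}\,\overline{\dd})$ is $1$ plus an absolutely convergent sum of monomials of positive height. Since $\hgt(\lambda)\geq0$, only the term $1$ contributes to the integral. The constant term of $e^\lambda\Pi$ is $\Delta_{T_W}\mu_0^{|c|}q^{-\|c\|/2}$ if $\lambda=(c,c)$, in which case $\delta(\lambda)=1$, and it is zero otherwise. This proves \eqref{eq:goal}, and Theorem~\ref{thm:II} with it. \qed

\end{document}
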